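\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\title[Branching Stable Processes: A Short Proof]{The Maximal
Displacement of a Critical Branching Stable Process: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the rightmost point ever reached by a critical binary
branching process whose particles move as independent symmetric
$\alpha$-stable processes. Lalley and Shao showed that
$P\{M\geq x\}\sim (2/\alpha)^{1/2}x^{-\alpha/2}$ as $x\to\infty$. We
give a short proof, the same for all $0<\alpha<2$, by applying
Dynkin's formula to a rescaled cutoff function over the lifetime of
the first particle. No preliminary estimate on the tail of $M$ is
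needed.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{The Branching Stable Process}

Fix $0<\alpha<2$, and let $\{X_t\}_{t\geq 0}$ be the symmetric
$\alpha$-stable process with $X_0=0$ and L\'evy measure\footnote{This
is the normalization to which the constant in \eqref{eq:main} belongs,
and the one used in the computations of \cite{lalley-shao}. The
characteristic exponent is then $|\theta|^\alpha$ times
$\pi/(\Gamma(1+\alpha)\sin(\pi\alpha/2))$; see
\cite[sec.~1.1]{profeta}. Other normalizations are covered by
Proposition~\ref{prop:general}.}
\[
	\lambda(\dd y)=|y|^{-1-\alpha}\,\dd y .
\]
The \emph{critical branching symmetric stable process} starts from one
particle, the \emph{ancestor}, at the origin, and evolves by two
rules.

(A) A particle lives for an exponential time of mean $1$. It then
leaves, at its final position, either two children or none, each with
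probability $1/2$.

(B) During its life, the displacement of a particle from its
birthplace is a copy of $X$. All lifetimes, offspring numbers and
displacements are independent.

The \emph{maximal displacement} $M$ is the supremum of all positions
ever occupied by a particle. A critical Galton--Watson tree is almost
surely finite, and a stable path is bounded on bounded time intervals,
so $0\leq M<\infty$ almost surely. Our purpose is to give a short
proof of the following theorem.

\begin{thm}[Lalley and Shao \cite{lalley-shao}]\label{thm:main}
For every $0<\alpha<2$,
\begin{equation}\label{eq:main}
	P\{M\geq x\}\sim\sqrt{\frac{2}{\alpha}}\;x^{-\alpha/2}
	\quad\text{as $x\to\infty$.}
\end{equation}
\end{thm}

\subsection{Discussion}

Write $u(x)=P\{M\geq x\}$. The corresponding tail has order $x^{-2}$
for critical branching Brownian motion \cite{sawyer-fleischman}, and
for centered critical branching random walks with enough moments
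\cite{lalley-shao:brw}. In the stable case we know of two earlier
methods.

Lalley and Shao \cite{lalley-shao} derive a pseudo-differential
equation for $u$, prove the bounds $u(x)\asymp x^{-\alpha/2}$, and
find the constant by analyzing the jumps of the stable path in a
Feynman--Kac formula. Profeta \cite{profeta}, who also allows
asymmetric motions and offspring laws with three moments, starts from
the integral equation given by the first branching event. He estimates
the Laplace transforms of its terms and applies Karamata's Tauberian
theorem. The cases $\alpha\leq1$ and $\alpha>1$ are treated
separately, and the second still uses the \emph{a priori} bound
$u(x)=O(x^{-\alpha/2})$, which comes from Kolmogorov's estimate for
the survival probability. Hou, Jiang, Ren and Song \cite{hjrs} adapt
this method to offspring laws with heavier tails; see also
\cite{profeta:2}.

Our proof shares its starting point with \cite{profeta}: we decompose
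at the first branching event, and compare the final position of the
ancestor with its maximum. The new step is to test the decomposition
against a smooth function that \emph{vanishes near the origin}. The
main term is then given exactly by Dynkin's formula, and its limit
follows from bounded convergence (Lemma~\ref{lem:key}). This removes
the \emph{a priori} bounds, the Feynman--Kac formula, the Tauberian
theorem and the division into cases.

The other ingredients are familiar. Rescaled cutoffs are a common tool
in nonlinear PDE \cite{mitidieri-pohozaev}, and averaged differences
of tails are central to Goldie's treatment of stochastic fixed point
equations \cite{goldie}. Lemma~\ref{lem:sup} is a form of the
classical tail equivalence between a stable process and its supremum
\cite[Prop.~VIII.4]{bertoin}, and we include the usual first-passage
argument for it. The final use of monotonicity is the one behind the
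monotone density theorem.

\subsection{Heuristics}

Let $W$ be the maximal displacement of the descendants of the
ancestor, measured from the point where it dies. Passing from $M$ to
$W$ replaces one family by two or none, which lowers the tail
probability at $x$ by exactly $u(x)^2/2$. The motion of the ancestor
must make up this loss. It does so by one large jump, which has
probability about $\lambda(x,\infty)=x^{-\alpha}/\alpha$. Equating
loss and gain gives \eqref{eq:main}.

The difficulty is that $W$ has a much heavier tail than the jump, so
the gain is only a small correction to $P\{W\geq x\}$. To compute it
at a single level $x$ we would need to know that the law of $W$ is
regular. Once the level is averaged over an interval $[x,bx]$,
however, the computation works for \emph{every} random variable $W$.
Since $u$ is monotone, such averages suffice.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} contains two lemmas about a single stable
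particle. Section~\ref{sec:identity} records the decomposition at the
first branching event. In section~\ref{sec:proof} we combine these to
prove Theorem~\ref{thm:main}, and then note that the argument applies
to other offspring laws and other stable motions.

\section{Preliminaries on Symmetric Stable Processes}\label{sec:prelim}

Let $f:\R\to\R$ be smooth, with $f$, $f'$ and $f''$ bounded. The
generator of $X$ acts on $f$ by
\begin{equation}\label{eq:generator}
	Lf(v)=\int_0^\infty\bigl(f(v+y)+f(v-y)-2f(v)\bigr)\,
	\frac{\dd y}{y^{1+\alpha}} .
\end{equation}
The second difference here is at most
$\min(4\|f\|_\infty,\,y^2\|f''\|_\infty)$ in absolute value, so $Lf$
is bounded and continuous. Besides the strong Markov property, we
shall use only \emph{Dynkin's formula}
\begin{equation}\label{eq:dynkin}
	Ef(v+X_t)-f(v)=\int_0^t E\,Lf(v+X_s)\,\dd s .
\end{equation}
(For compactly supported $f$, see \cite[Thm.~31.5]{sato}. In general,
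apply that case to $f(\cdot)\chi(\cdot/n)$, where $\chi$ is a smooth
bump function equal to $1$ near $0$, and let $n\to\infty$ by dominated
convergence.)

Let $T$ be exponential with mean $1$ and independent of $X$, and set
\[
	\xi=X_T \quad\text{and}\quad S=\sup_{0\leq t\leq T}X_t .
\]
Integrating \eqref{eq:dynkin} against $e^{-t}\,\dd t$ gives
\begin{equation}\label{eq:resolvent}
	Ef(v+\xi)-f(v)=E\,Lf(v+\xi).
\end{equation}

Now fix $b>1$ and a smooth nondecreasing function $\varphi$ equal to
$0$ on $(-\infty,1]$ and to $1$ on $[b,\infty)$. For $x>0$ write
$\varphi_x(v)=\varphi(v/x)$. Define
\begin{equation}\label{eq:c}
	c=L\varphi(0)=\int_0^\infty\varphi(y)\,\frac{\dd y}{y^{1+\alpha}},
	\quad\text{so that}\quad
	\frac{b^{-\alpha}}{\alpha}\leq c\leq\frac1\alpha .
\end{equation}

\begin{lem}\label{lem:key}
For every real random variable $V$ independent of $\xi$,
\[
	\lim_{x\to\infty}x^\alpha\,
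	E\bigl[\varphi_x(V+\xi)-\varphi_x(V)\bigr]=c .
\]
In particular, taking $V=0$, we have $x^\alpha E\varphi_x(\xi)\to c$.
\end{lem}

\begin{proof}
A change of variables in \eqref{eq:generator} shows that
$L\varphi_x(v)=x^{-\alpha}(L\varphi)(v/x)$. Hence, by
\eqref{eq:resolvent} applied conditionally on $V$,
\[
	x^\alpha\,E\bigl[\varphi_x(V+\xi)-\varphi_x(V)\bigr]
	=E\,(L\varphi)\Bigl(\frac{V+\xi}{x}\Bigr).
\]
Since $(V+\xi)/x\to0$ and $L\varphi$ is bounded and continuous, the
right side tends to $L\varphi(0)=c$.
\end{proof}

\begin{lem}\label{lem:sup}
$\displaystyle\limsup_{x\to\infty}x^\alpha E\varphi_x(S)\leq b^\alpha c$.
\end{lem}

\begin{proof}
Let $\tau=\inf\{t:X_t>bx\}$. The events $\{S>bx\}$ and $\{\tau<T\}$
agree almost surely, and on them $X_\tau\geq bx$. By the strong Markov
property and the lack of memory of $T$, the conditional law of
$X_T-X_\tau$ given $\tau<T$ is the law of $\xi$. Since $\varphi$ is
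nonnegative and nondecreasing,
\[
	E\varphi_x(\xi)\geq P\{S>bx\}\;E\varphi(b+\xi/x).
\]
The last factor tends to $\varphi(b)=1$, so Lemma~\ref{lem:key} gives
$\limsup x^\alpha P\{S>bx\}\leq c$. Replace $x$ by $x/b$, and use
$E\varphi_x(S)\leq P\{S>x\}$.
\end{proof}

\section{An Identity for the Tail of $M$}\label{sec:identity}

From now on $T$ is the lifetime of the ancestor and $X$ is its path,
so that $\xi$ is its final position and $S$ is its maximum. If the
ancestor has no children, put $W=0$. Otherwise put $W=\max(M_1,M_2)$,
where $M_i$ is the maximal displacement, measured from $\xi$, of the
family founded by the $i$th child.

\begin{prop}\label{prop:identity}
The random variable $W$ is finite, nonnegative and independent of
$\xi$. Moreover,
\begin{gather}
	M=\max(S,\,W+\xi),\quad\text{and}\label{eq:recursion}\\
	P\{M\geq y\}-P\{W\geq y\}=\tfrac12u(y)^2
	\quad\text{for all $y>0$.}\label{eq:loss}
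\end{gather}
\end{prop}

\begin{proof}
Given that the ancestor has children, $M_1$ and $M_2$ are independent
copies of $M$, and neither they nor the number of children depend on
$(X,T)$. This proves the first assertion. Every particle is either the
ancestor or one of its descendants, which gives \eqref{eq:recursion};
if there are no children, both sides equal $S$ because $\xi\leq S$.
Finally, for $y>0$,
\[
	P\{W\geq y\}=\tfrac12\bigl(1-(1-u(y))^2\bigr)
	=u(y)-\tfrac12u(y)^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Binary branching}\label{ssec:binary}

We estimate $D(x)=E[\varphi_x(M)-\varphi_x(W)]$ in two ways. First,
any real random variable $Z$ satisfies
$E\varphi_x(Z)=\int_1^bP\{Z\geq xy\}\varphi'(y)\,\dd y$. Thus, by
\eqref{eq:loss},
\[
	D(x)=\int_1^b\tfrac12u(xy)^2\,\varphi'(y)\,\dd y .
\]
Since $\varphi'$ is a probability density on $[1,b]$ and $u$ is
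nonincreasing,
\begin{equation}\label{eq:first}
	\tfrac12u(bx)^2\leq D(x)\leq\tfrac12u(x)^2 .
\end{equation}

Second, by \eqref{eq:recursion}, the larger of the two numbers
$\varphi_x(S)$ and $\varphi_x(W+\xi)$ is $\varphi_x(M)$. The smaller
is at least $\varphi_x(\xi)$, because $S\geq\xi$ and $W\geq0$. Hence
\[
	\varphi_x(W+\xi)\leq\varphi_x(M)
	\leq\varphi_x(W+\xi)+\varphi_x(S)-\varphi_x(\xi).
\]
Subtract $\varphi_x(W)$, take expectations and multiply by $x^\alpha$.
Lemma~\ref{lem:key}, with $V=W$ and with $V=0$, and
Lemma~\ref{lem:sup} give
\begin{equation}\label{eq:second}
	c\leq\liminf_{x\to\infty}x^\alpha D(x)
	\leq\limsup_{x\to\infty}x^\alpha D(x)
	\leq c+b^\alpha c-c=b^\alpha c .
\end{equation}

Combining \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:c}, we
obtain
\[
	\frac{b^{-\alpha}}{\alpha}
	\leq\liminf_{x\to\infty}\tfrac12x^\alpha u(x)^2
	\leq\limsup_{x\to\infty}\tfrac12x^\alpha u(x)^2
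	\leq\frac{b^{2\alpha}}{\alpha}.
\]
Letting $b\downarrow1$ shows that $x^\alpha u(x)^2\to2/\alpha$, which
is \eqref{eq:main}.\qed

\subsection{Other offspring laws and stable motions}

The proof of Theorem~\ref{thm:main} is complete. Neither binary
branching nor symmetry was essential to it.

\begin{prop}\label{prop:general}
In rule \textup{(A)}, allow any offspring law with mean $m\leq1$ other
than the point mass at $1$, and let $g$ be its generating function. In
rule \textup{(B)}, let $X$ be any strictly $\alpha$-stable process
whose L\'evy measure on $(0,\infty)$ is $\kappa y^{-1-\alpha}\,\dd y$,
with $\kappa>0$. Put $G(s)=g(1-s)-(1-s)$. Then
\[
	G(u(x))\sim\frac{\kappa}{\alpha}\,x^{-\alpha}
	\quad\text{as $x\to\infty$.}
\]
\end{prop}

\begin{proof}
The generator $L$ now has the general L\'evy--Khintchine form
\cite[Thm.~31.5]{sato}. As before, $Lf$ is bounded and continuous and
\eqref{eq:dynkin} holds. The relation
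$L\varphi_x(v)=x^{-\alpha}(L\varphi)(v/x)$ follows by differentiating
\eqref{eq:dynkin} at $t=0$, because $X_t/x$ has the law of
$X_{t/x^\alpha}$. Since $\varphi$ vanishes on $(-\infty,1]$, we have
$L\varphi(0)=\kappa\int_0^\infty\varphi(y)y^{-1-\alpha}\,\dd y$. Thus
Lemmas~\ref{lem:key} and~\ref{lem:sup} hold with $\kappa c$ in place
of $c$.

The genealogical tree is still finite. Let $W$ be the largest of the
$M_i$ over all children of the ancestor, or $0$ if there are none.
Then $P\{W\geq y\}=1-g(1-u(y))$ for $y>0$, so
Proposition~\ref{prop:identity} holds with $G(u)$ in place of $u^2/2$.
Finally, $G'(s)=1-g'(1-s)\geq1-m\geq0$, so $G(u)$ is nonincreasing.
Section~\ref{ssec:binary} now applies with these two substitutions.
\end{proof}

As $s\downarrow0$ we have $G(s)\sim(1-m)s$ if $m<1$, and
$G(s)\sim\sigma^2s^2/2$ if $m=1$ and the offspring variance $\sigma^2$
is finite. Proposition~\ref{prop:general} therefore contains the main
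theorem of \cite{profeta}. For critical offspring laws with tails
asymptotic to a multiple of $n^{-\gamma}$, $1<\gamma<2$, the standard
relation $G(s)\sim Cs^\gamma$ likewise gives the decay rate
$x^{-\alpha/\gamma}$ found in \cite{hjrs,profeta:2}.

\end{document}
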